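# A short proof of Radon minimal self-joinings for the infinite Chacon transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Danilenko's theorem that the infinite Chacon-like transformations have Radon minimal self-joinings of all orders, and that any two of them are isomorphic or Radon disjoint. The same argument describes all ergodic invariant Radon measures on any finite product of these systems. It uses no ergodic theorem, no generic points and no disintegration. The main step is the inequality $\lambda\le\lambda\circ S+\lambda\circ S^{-1}$, obtained by exchanging two digit patterns at their first occurrence.

## 1. Introduction

Let $T$ be a homeomorphism of a locally compact Cantor space, with an infinite ergodic invariant Radon measure $\mu$. *Radon* means finite on compact sets. Ergodic measures are nonzero, but are not assumed to be conservative.

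A *Radon joining* of several such systems is an invariant Radon measure on their product whose marginals have the same null sets as the given measures. An *off-diagonal measure* is the image of $\mu$ under a map $x\mapsto(T^{k_1}x,\dots,T^{k_r}x)$, $r\ge1$. Following [Da], $T$ has *Radon MSJ* if:

- every ergodic Radon self-joining, of every order, is a multiple of a product of off-diagonal measures over a partition of the coordinates; and
- every invertible nonsingular transformation commuting with $T$ is a power of $T$.

Two systems are *Radon disjoint* if the product measure is, up to a constant, their only ergodic Radon joining.

Section 2 recalls the transformations $T^\omega$, indexed by sequences $\omega$ of zeros and ones. The infinite Chacon transformation is the case $\omega\equiv1$. Write $\omega\sim\omega'$ if the two sequences agree from some point on.

**Theorem 1** (Danilenko [Da, §§5–6]).

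(a) *Every $T^\omega$ has Radon MSJ.*

(b) *$T^\omega$ and $T^{\omega'}$ are isomorphic if $\omega\sim\omega'$, and Radon disjoint otherwise. Each $T^\omega$ is Radon disjoint from its inverse.*

(c) *$T^\omega$ is minimal and totally ergodic, and its invariant Radon measure is unique up to a constant.*

(d) *$T^\omega$ has a Radon self-joining almost none of whose ergodic components is a joining.*

### Previous proofs

The infinite Chacon transformation is due to Adams, Friedman and Silva [AFS], who showed that its Cartesian powers are ergodic. Their version has one more spacer per stage than Danilenko's. For that version, Janvresse, Roy and de la Rue [JRR1] classified the ergodic, boundedly finite invariant measures of all Cartesian powers. Danilenko gave a shorter proof of the classification [Da, Theorems 5.2 and 5.3] and obtained Theorem 1. These are the two proofs known to me.

Both proofs choose a generic point for Hopf's ratio ergodic theorem and estimate ratios of visit counts along its orbit. Both then need a separate theorem on splitting an infinite measure into a product, and a further analysis of the measures that do not split. In addition, [JRR1] treats dissipative measures separately, and [Da] obtains disjointness by running the argument again in four cases. The later paper [JRR2], on a different transformation, also rests on Hopf's theorem and the splitting theorem.

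### What is new

The contribution of this paper is a simpler proof.

- An exchange of digits (Lemma 3) replaces Hopf's theorem and all the counting.
- We choose at the outset a maximal partition of the coordinates into blocks that can be shifted separately without changing the measure. This makes the splitting theorem unnecessary.
- A rounding argument (Lemma 4) identifies the measure inside a block.

The result is Theorem 2, which treats self-joinings, disjointness, and singular and dissipative measures together. It contains the classification of [Da] and extends it to products of different $T^\omega$. Sections 3 and 4 prove Theorem 2 and Radon MSJ. Section 5 derives the rest of Theorem 1. No result of [Da] or [JRR1] is used.

Several ideas are borrowed. Using the extra spacer to shift some coordinates against the others goes back to del Junco, Rahe and Swanson [dJRS]. The distinction between digit patterns that allow such a shift and those that do not is in [JRR1] and [Da]. Exchanging words to show that an ergodic Radon measure is proportional to a translate of itself is familiar from work on skew products and horocycle flows [ANSS, Sa]. In finite measure, Ryzhikov [Ry] avoids generic points by a different method, using weak limits of powers.

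## 2. Notation and the classification theorem

### The transformations

Put $h_0=1$, $h_{n+1}=6h_n+1$, $F_n=\{a\in\mathbb Z:|a|<h_n/2\}$ and $D=\{-1,0,1\}$. Given $\omega=(\omega_n)_{n\ge0}$, define
$$c_n(-1)=-h_n-1+\omega_n,\qquad c_n(0)=0,\qquad c_n(1)=h_n+\omega_n .$$
One of the two gaps between these numbers is $h_n$, and the other is $h_n+1$.

The $n$-th tower is $X_n=F_n\times D\times D\times\cdots$. We write its points as $x=(f_n;t_n,t_{n+1},\dots)$ and call the $t_j$ *digits*. We regard $X_n$ as a subset of $X_{n+1}$ by setting
$$f_{n+1}=f_n+c_n(t_n). \tag{1}$$
The space $X=X^\omega=\bigcup_nX_n$ has the *levels* $\{f_n=a\}$ as a base of compact open sets. By (1), the quantity $h_n-4|f_n(x)|$ increases by at least $h_n-3$ from stage $n$ to stage $n+1$. Hence the *cores*
$$Y_n=\{x\in X_n:\ 4|f_n(x)|+2<h_n\},\qquad n\ge1,$$
increase to $X$.

The homeomorphism $T=T^\omega$ is defined by
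$$T^k(f_n;t_n,t_{n+1},\dots)=(f_n+k;t_n,t_{n+1},\dots)\quad\text{whenever } f_n+k\in F_n. \tag{2}$$
For given $x$ and $k$, this applies for all large $n$. The invariant measure $\mu=\mu^\omega$ gives mass $3^{-n}$ to each level of $X_n$, and on such a level it makes $t_n,t_{n+1},\dots$ independent and uniform.

The system depends only on the embeddings (1) for large $n$. We therefore identify $T^\omega$ with $T^{\omega'}$ when $\omega\sim\omega'$.

Applying (2) in the tower $X_{n+1}$ gives the following.

> **Digit rule.** Let $x\in X_N$ and $n\ge N$. Changing $t_n(x)$ from $s$ to $s'$, while keeping $f_N$ and the other digits, amounts to applying $T^{c_n(s')-c_n(s)}$.

### Products

Fix sequences $\omega^i$, $i\in I=\{1,\dots,d\}$. For $J\subset I$ let $Z_J=\prod_{i\in J}X^{\omega^i}$, and put $Z=Z_I$. Write $z_J$ for the projection of $z$ to $Z_J$, and $Y_n^J$ for the product of the cores. Let $T_J$ act by $T^{\omega^i}$ on each coordinate $i\in J$ and trivially on the others.

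We apply $f_n$, $t_n$ and $c_n$ coordinatewise, so they take values in $\mathbb Z^J$. We write $\mathbf 1_E$ for the indicator vector of $E\subset J$, and $\mathbf 1=\mathbf 1_J$. A vector is *constant* if it lies in $\mathbb Z\mathbf 1$.

An *$N$-box* is a product of levels of the $N$-th towers. Two boxes are nested or disjoint, so every open set is a countable disjoint union of boxes. By outer regularity, an inequality between Radon measures that holds on boxes holds on all Borel sets.

> **Uniqueness.** A Radon measure on $Z$ invariant under every $T_{\{i\}}$ is a multiple of $\bigotimes_i\mu^{\omega^i}$.

Indeed, it gives all $n$-boxes the same mass, and each $n$-box consists of $3^d$ boxes of the next stage.

### Steps and rigid classes

Fix a nonempty $J$ and a stage $n$. A *step* is a pair $\{p,p+\mathbf 1\}$ with $p\in\{-1,0\}^J$. Its *type* is the set $E\subset J$ defined by
$$c_n(p+\mathbf 1)-c_n(p)=h_n\mathbf 1+\mathbf 1_E. \tag{3}$$
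Each coordinate has one long gap and one short gap, so every $E\subset J$ is the type of exactly one step.

Put two vectors of $D^J$ in the same *class* if their difference is constant. A class is a singleton, a single step, or $\Delta=\{-\mathbf 1,0,\mathbf 1\}$. Call a class *rigid at stage $n$* if $c_n(w')-c_n(w)$ is constant for all $w,w'$ in it. Equivalently, all its steps have type $\emptyset$ or $J$.

The types of the two steps in $\Delta$ are $\{i\in J:\omega^i_n=1\}$ and its complement. Therefore:

- **(R1)** Every vector of a non-rigid class belongs to a step of type $E\ne\emptyset,J$.
- **(R2)** $\Delta$ is rigid exactly when $\omega_n^i$ is the same for all $i\in J$.

Given an $N$-box $B\subset Z_J$ and, for each $n\ge N$, a class $W_n$ rigid at stage $n$, form the compact set
$$K=\{z\in B:\ t_n(z)\in W_n\text{ for all }n\ge N\}\ \cong\ \prod_{n\ge N}W_n. \tag{4}$$
A *quasi-graph measure with base $K$* is a $T_J$-invariant Radon measure that is carried by $\bigcup_kT_J^kK$ and restricts to the uniform product probability on $K$.

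When the $\omega^i$ are all equal, the rigid classes are just $\Delta$ and the singletons, that is, the vectors taking both values $\pm1$. We then recover, up to normalization, the quasi-graph measures appearing in [Da, Theorem 5.3].

**Theorem 2.** *Let $\lambda$ be an ergodic $T_I$-invariant Radon measure on $Z$.*

(i) *There are a partition $\mathcal P$ of $I$ and quasi-graph measures $\nu_J$ on $Z_J$, $J\in\mathcal P$, such that $\lambda$ is a multiple of $\bigotimes_{J\in\mathcal P}\nu_J$.*

(ii) *If $\lambda$ is a Radon joining, then $\omega^i\sim\omega^j$ whenever $i,j$ lie in the same block, and every $\nu_J$ is a multiple of an off-diagonal measure.*

## 3. Two lemmas

For $E\subset J\subset I$, let $\{p_n,p_n+\mathbf 1\}\subset D^J$ be the step of type $E$ at stage $n$. Put
$$\Omega_{J,E}=\{z\in Z:\ t_n(z_J)\in\{p_n,p_n+\mathbf 1\}\text{ for infinitely many }n\}.$$
This set is $T_I$-invariant, because $T$ changes only finitely many digits of a point.

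**Lemma 3 (exchange).** *If a $T_J$-invariant Radon measure $\lambda$ on $Z$ is carried by $\Omega_{J,E}$, then*
$$\lambda\le\lambda\circ T_E+\lambda\circ T_E^{-1}.$$

*Proof.* Let $B$ be an $N$-box. For $z\in B\cap\Omega_{J,E}$, take the first $n\ge N$ at which $t_n(z_J)$ equals $p_n$ or $p_n+\mathbf 1$. Put $z$ in $P_n$ in the first case and in $Q_n$ in the second. These sets partition $B\cap\Omega_{J,E}$.

Changing $t_n(z_J)$ from $p_n$ to $p_n+\mathbf 1$ maps $P_n$ onto $Q_n$. By (3) and the digit rule, this says that $Q_n=T_J^{h_n}T_EP_n$. Since $T_J$ preserves $\lambda$,
$$\lambda(B)=\sum_n\lambda(Q_n)+\sum_n\lambda(P_n)=\sum_n\lambda(T_EP_n)+\sum_n\lambda(T_E^{-1}Q_n)\le\lambda(T_EB)+\lambda(T_E^{-1}B).\qquad\square$$

**Lemma 4 (rounding).** *Let $z$ and $z'=T_J^kz$ both lie in $Y_N^J$. Suppose that the class of $t_n(z)$ is rigid at stage $n$ for every $n\ge N$. Then $t_n(z')-t_n(z)$ and $f_n(z')-f_n(z)$ are constant vectors for every $n\ge N$.*

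*Proof.* For large $n$ we have $f_n(z')-f_n(z)=k\mathbf 1$. We argue downwards.

Suppose that $n\ge N$ and $f_{n+1}(z')-f_{n+1}(z)=u\mathbf 1$. Note that $c_n(s')-c_n(s)$ differs from $(s'-s)h_n$ by at most $1$. So (1) and the definition of the cores give, for each $i\in J$,
$$\bigl|u-\bigl(t_n(z_i')-t_n(z_i)\bigr)h_n\bigr|\le|f_n(z_i')|+|f_n(z_i)|+1<h_n/2 .$$
Thus $t_n(z'_i)-t_n(z_i)$ is the integer nearest to $u/h_n$, and does not depend on $i$. By rigidity, $c_n(t_n(z'))-c_n(t_n(z))$ is constant. By (1), so is $f_n(z')-f_n(z)$. $\square$

## 4. Proof of Theorem 2 and of Radon MSJ

Consider the partitions $\mathcal P$ of $I$ such that $\lambda$ is $T_J$-invariant for every $J\in\mathcal P$. The partition $\{I\}$ is one of them. Choose one with the largest number of blocks.

**Step 1: $\lambda(\Omega_{J,E})=0$ whenever $J\in\mathcal P$ and $\emptyset\ne E\subsetneq J$.**

Suppose not. By ergodicity $\Omega_{J,E}$ carries $\lambda$, so Lemma 3 applies. If $\lambda$ were singular to $\lambda\circ T_E$, it would also be singular to $\lambda\circ T_E^{-1}$, contradicting the lemma.

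Both $\lambda$ and $\lambda\circ T_E$ are invariant and ergodic under $T_I$. Two such measures are singular or proportional, since their densities with respect to their sum are invariant. Hence for some $\theta>0$,
$$\lambda\circ T_E=\theta\lambda,\qquad\lambda\circ T_{J\setminus E}=\theta^{-1}\lambda .$$

Take an $N$-box $B$ with $\lambda(B)>0$, and let $n\ge N$. By the digit rule, each of $T_E^{h_n+1}$ and $T_{J\setminus E}^{h_n}$ maps $B\cap\{t_n(z_J)=p_n\}$ into $B$. Each of their inverses maps $B\cap\{t_n(z_J)=p_n+\mathbf 1\}$ into $B$. So each of these two sets has measure at most
$$\min(\theta,\theta^{-1})^{h_n}\,\lambda(B).$$

If $\theta\ne1$, the Borel–Cantelli lemma gives $\lambda(B\cap\Omega_{J,E})=0$, which is false. So $\theta=1$. But then $J$ can be split into $E$ and $J\setminus E$, contrary to the choice of $\mathcal P$.

**Step 2: $\lambda$ gives positive mass to a product of sets of the form (4).**

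By Step 1 and (R1), for almost every $z$ the classes of all $t_n(z_J)$, $J\in\mathcal P$, are rigid for all large $n$. So there is an $N$-box $B=\prod_JB_J\subset Y_N^I$ such that
$$R=\{z\in B:\ \text{the class of }t_n(z_J)\text{ is rigid for all }n\ge N,\ J\in\mathcal P\}$$
has positive measure.

Fix $n\ge N$ and $J\in\mathcal P$. By Lemma 4, the class of $t_n(z_J)$ is the same at any two points of $R$ on one $T_I$-orbit. By ergodicity, it equals a fixed class $W_n^J$ almost everywhere on $R$.

Let $K_J$ be the set (4) built from $B_J$ and the classes $W_n^J$, and let $K=\prod_JK_J$. Then $0<\lambda(K)<\infty$, and by ergodicity $\bigcup_kT_I^kK$ carries $\lambda$. Normalize so that $\lambda(K)=1$.

**Step 3: proof of (i).**

By rigidity and the digit rule, replacing one value of $t_n(z_J)$ in $W_n^J$ by another amounts to applying a power of $T_J$, which preserves $\lambda$. So all cylinders of a given length in $K\cong\prod_{n}\prod_JW_n^J$ have the same measure. That is, $\lambda|_K$ is the uniform product probability. It follows that
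$$\nu_J(A)=\lambda\Bigl(A\times\prod_{J'\ne J}K_{J'}\Bigr),\qquad A\subset Z_J,$$
is a quasi-graph measure with base $K_J$.

The measures $\lambda$ and $\bigotimes_J\nu_J$ agree on $K$. Both are invariant under the group generated by the $T_J$, $J\in\mathcal P$, and both are carried by the translates of $K$ under this group. Hence they are equal.

**Step 4: proof of (ii).**

Fix $J\in\mathcal P$ and $j\in J$. If $W_n^J\ne\Delta$, the digit $t_n(z_j)$ takes at most two values on $K$. If this happened for infinitely many $n$, the $j$-th projection of $K$ would be $\mu^{\omega^j}$-null. That is impossible for a joining, since $\lambda(K)>0$.

So there is $M\ge N$ with $W_n^J=\Delta$ for all $n\ge M$. By (R2), the sequences $\omega^i$, $i\in J$, agree from $M$ on, and we identify the corresponding systems.

On $K_J$, all coordinates have the same digits from $M$ on. By (1) and rigidity, $k_i=f_M(z_i)-f_M(z_j)$ does not depend on $z\in K_J$. By (2), $z_i=T^{k_i}z_j$ on $K_J$, and hence $\nu_J$-almost everywhere.

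Thus $\nu_J$ is the image of a $T$-invariant Radon measure on $X$ under $x\mapsto(T^{k_i}x)_{i\in J}$. By Uniqueness with $d=1$, that measure is a multiple of $\mu$. This proves Theorem 2. $\square$

**Proof of Theorem 1(a).** Theorem 2(ii), with all $\omega^i=\omega$, is the required description of the ergodic Radon self-joinings.

Let $S$ be an invertible nonsingular transformation commuting with $T$. The image of $\mu$ under $x\mapsto(x,Sx)$ is an ergodic joining, and it is Radon because its first marginal is $\mu$. It is carried by a graph, so it is singular to $\mu\otimes\mu$. It is therefore a multiple of an off-diagonal measure, and $S=T^k$ almost everywhere for some $k$. $\square$

## 5. The remaining assertions

### Ergodicity of the product measure

We show that $m=\bigotimes_i\mu^{\omega^i}$ is ergodic under $T_I$. By independence of the digits, $m$ is carried by $\Omega_{I,\{i\}}$ for each $i$.

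Let $A$ be $T_I$-invariant. The set $A'=A\setminus T_{\{i\}}A$ is $T_I$-invariant and disjoint from $T_{\{i\}}^{\pm1}A'$. Lemma 3, applied to $m|_{A'}$, gives $m(A')=0$. The same argument applies to the complement of $A$. So $m|_A$ is invariant under every $T_{\{i\}}$. By Uniqueness it is a multiple of $m$, so $A$ is null or conull.

### Proof of Theorem 1(b)

The case $\omega\sim\omega'$ was noted in Section 2. If $\omega\not\sim\omega'$, Theorem 2(ii) with $d=2$ forces $\mathcal P=\{\{1\},\{2\}\}$. So every ergodic Radon joining is a multiple of the product measure, which is itself ergodic. In particular the two systems are not isomorphic, since the graph of an isomorphism would carry another ergodic Radon joining.

Changing the signs of all $f_n$ and $t_n$ conjugates $(T^\omega)^{-1}$ to $T^{1-\omega}$, and $1-\omega\not\sim\omega$. $\square$

### Proof of Theorem 1(c)

By (2), every orbit meets every level, so $T$ is minimal. Uniqueness of $\mu$ was shown in Section 2.

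Suppose $T^qA=A$ with $q\ge1$. There are only finitely many itineraries $(1_A(T^kx))_{k\in\mathbb Z}$. Hence the pairs $(x,y)$ with equal itineraries form a $T\times T$-invariant set of positive $\mu\otimes\mu$-measure. This set is therefore conull. It is disjoint from $A\times(X\setminus A)$, so $A$ is null or conull. $\square$

### Existence of quasi-graph measures

For part (d) we need to know that every set (4) occurs as a base.

**Lemma 5.** *Every set $K$ of the form (4) is the base of a unique quasi-graph measure $\nu$. This measure is ergodic, and $\nu(Y_M^J)\le h_M$ whenever $M\ge N$ and $K\subset Y_M^J$.*

*Proof.* Let $\kappa$ be the uniform probability on $K$. Given $k$, take $n$ so large that $T_J^k$ acts on $K$ by adding $k\mathbf 1$ to $f_n$. Then $T_J^k$ maps each nonempty cylinder $K\cap\{f_n=a\}$ either onto another such cylinder or off $K$. These cylinders have equal mass. So the translates of $\kappa$ agree on overlaps, and they define a unique invariant measure $\nu$ on $\bigcup_kT_J^kK$ extending $\kappa$.

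By rigidity, points of $K$ that differ in finitely many digits lie on one orbit. So $\nu$ is ergodic by Kolmogorov's zero–one law.

Finally, let $z\in K\subset Y_M^J$ and $z'=T_J^kz\in Y_M^J$. By Lemma 4, $t_n(z')\in W_n$ for $n\ge M$, and $f_M(z')=f_M(z)+u\mathbf 1$ with $|u|<h_M/2$. Hence $z'\in T_J^uK$. There are at most $h_M$ such integers $u$. This gives the bound, and shows that $\nu$ is Radon. $\square$

### Proof of Theorem 1(d)

The construction is essentially that of [Da, Example 5.4]. Take $d=2$, $\omega^1=\omega^2=\omega$, $L=\{f_2=0\}$ and $B=L\times L$. Independently for each $n\ge2$, let $W_n=\{(1,-1)\}$ with probability $1/n$, and $W_n=\Delta$ otherwise.

Let $K_W$ be the resulting base, $\kappa_W$ its uniform probability, and $\nu_W$ its quasi-graph measure. By Lemma 5, $\rho=\mathbb E\,\nu_W$ is an invariant Radon measure. By Lemma 4, distinct bases $K_W$ have disjoint orbits, so this formula is the ergodic decomposition of $\rho$.

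Under either marginal of $\mathbb E\,\kappa_W$, the digits are independent with laws $(1-\frac1n)\,\mathrm{unif}+\frac1n\delta_{\pm1}$. Kakutani's theorem [Ka] says that two products of strictly positive probability vectors $a_n,b_n$ on $D$ are equivalent if
$$\sum_n\sum_{s\in D}\bigl(\sqrt{a_n(s)}-\sqrt{b_n(s)}\bigr)^2<\infty .$$
Comparing our laws with the uniform one gives terms that are $O(n^{-2})$. So both marginals of $\mathbb E\,\kappa_W$ are equivalent to $\mu|_L$. The measure $\rho$ has the same null sets as the sum of the translates of $\mathbb E\,\kappa_W$, and the translates of $L$ cover $X$. Hence $\rho$ is a Radon joining.

On the other hand $\sum1/n=\infty$, so almost surely $W_n\ne\Delta$ infinitely often. As in Step 4, both projections of $K_W$ are then $\mu$-null, so $\nu_W$ is not a joining. $\square$

## References

[ANSS] J. Aaronson, H. Nakada, O. Sarig, R. Solomyak, *Invariant measures and asymptotics for some skew products*, Israel J. Math. 128 (2002), 93–134.

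[AFS] T. Adams, N. Friedman, C. E. Silva, *Rank-one weak mixing for nonsingular transformations*, Israel J. Math. 102 (1997), 269–281.

[Da] A. I. Danilenko, *Infinite measure preserving transformations with Radon MSJ*, Israel J. Math. 228 (2018), 21–51; arXiv:1503.01568. Numbering follows the arXiv version.

[dJRS] A. del Junco, M. Rahe, L. Swanson, *Chacon's automorphism has minimal self-joinings*, J. Analyse Math. 37 (1980), 276–284.

[JRR1] É. Janvresse, E. Roy, T. de la Rue, *Invariant measures for Cartesian powers of Chacon infinite transformation*, Israel J. Math. 224 (2018), 1–37; arXiv:1505.08033.

[JRR2] É. Janvresse, E. Roy, T. de la Rue, *Nearly finite Chacon transformation*, Ann. H. Lebesgue 2 (2019), 369–414.

[Ka] S. Kakutani, *On equivalence of infinite product measures*, Ann. of Math. 49 (1948), 214–224.

[Ry] V. V. Ryzhikov, *Minimal self-joinings, bounded constructions, and weak closure of ergodic actions*, arXiv:1212.2602.

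[Sa] O. Sarig, *Invariant Radon measures for horocycle flows on Abelian covers*, Invent. Math. 157 (2004), 519–551.
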